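\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\rem}[1]{\noindent\textbf{Remark #1:} }

\begin{document}

\title[Reductions of the BKP and odd KP hierarchies]
{The ``Ghost'' Constraints and the Reductions of the BKP and Odd KP Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ``ghost'' symmetry of the BKP hierarchy is known to produce reductions.
We prove a converse. Suppose that a BKP solution obeys one differential
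equation which does not follow from the hierarchy. Then, after a change of
the spectral parameter, the negative part of some power of its Lax operator
is a finite sum of squared eigenfunction operators. This sum is the ``ghost''
generator for an odd power, and its symmetric companion for an even power.
The equation need not be algebraic, and it may contain finitely many times
explicitly. We also prove that every reduction of the odd KP flows lies either
in a squared eigenfunction constraint or, up to a Darboux transformation, in
the BKP or the CKP hierarchy. As an application, the bilinear identity of the
constrained BKP hierarchy is extended to every reduction.
\end{abstract}
\maketitle

\section{Introduction}

Many soliton equations arise as reductions of the KP hierarchy, and two
mechanisms of reduction are in common use. The first keeps the odd flows and
imposes an involution on the Lax operator. It gives the BKP hierarchy,
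$L^*=-\pa L\pa^{-1}$, and the CKP hierarchy, $L^*=-L$ \cite{DJKM4,DJKM6}.
The second sets a flow equal to a squared eigenfunction symmetry, also called
a ``ghost'' symmetry. This paper asks whether the odd flows admit any third
mechanism.

The ``ghost'' symmetry of the KP hierarchy goes back to Oevel \cite{Oe}, and
its theory was built on the squared eigenfunction potential in \cite{ANP}.
Loris and Willox \cite{LW} introduced the potential of type B (BSEP) and the
constrained BKP hierarchy
\begin{equation}\label{cbkp}
(L^k)_-=\sum_{a=1}^m\big(\Phi_{2a}\pa^{-1}\Phi_{1a,x}
-\Phi_{1a}\pa^{-1}\Phi_{2a,x}\big),\qquad k\ \text{odd},
\end{equation}
in which $\Phi_{1a},\Phi_{2a}$ are eigenfunctions. Cheng, He and Hu \cite{CHH}
developed the symmetry generated by the right hand side of (\ref{cbkp}), found
its action on eigenfunctions and on the $\tau$ function, and deduced from it
the bilinear identity of (\ref{cbkp}). Hirota equations and Virasoro symmetries
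followed in \cite{ST,THCC}. Constraints of even order appear in \cite{Lo}, and
were recently studied for CKP in \cite{CCW}. Other known families are
Krichever's rational reductions \cite{Kr,HL}, the reductions attached to Weyl
groups \cite{KL}, and the sub-hierarchies in which $L$ and $-L^*$ are conjugate
by a differential operator \cite{DJKM6,ZZC}. Each of these works starts from a
given constraint. The closest converse statements that we know in the literature
are those of Mulase \cite{Mu} and Shiota \cite{Sh}, which describe the
\emph{finite-dimensional} orbits of the KP and BKP flows.

Here we assume only that a solution obeys one extra equation, and we make no
assumption on its form or on the dimension of the orbit. For the odd KP flows
we show that either some nonconstant series $g(L)$ is a ratio of differential
operators, or $L$ is a Darboux transform of a BKP or CKP Lax operator
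(Theorem \ref{thmKP}). For the BKP hierarchy we show that, after $L$ is replaced
by an odd series in $L$ with constant coefficients, either (\ref{cbkp}) or
\begin{equation}\label{even}
(L^k)_-=\sum_{a=1}^m\Phi_a\pa^{-1}\Phi_{a,x},\qquad k\ \text{even},
\end{equation}
must hold (Theorem \ref{thmBKP}). Both statements are equivalences. So the
construction of \cite{LW,CHH}, together with (\ref{even}), covers every proper
reduction of BKP.

The proof has two parts. We first linearize the extra equation and find that
either the Baker--Akhiezer (BA) function satisfies an ordinary differential
equation (ODE), or it is tied to its adjoint by a rational operator. The second
case leads to BKP and CKP. In the first case the BSEP of two BA functions turns
out to be a rational function. Its poles determine an algebraic curve, and a
function on this curve yields the constraint.

Section 2 fixes the setting. Section 3 defines reductions and linearizes them,
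and section 4 studies the poles of the BSEP. The two theorems are proved in
section 5, and section 6 gives two applications. Two computations are placed in
the appendices.

\section{BKP and Odd KP Hierarchies}

Throughout, $n$ is a positive odd integer, and $K$ is an algebraically closed
field of characteristic zero with commuting derivations $\pa_n$. We write
$a'=a_x=\pa_1a$, and $C$ for the field of constants, that is, of elements killed
by all $\pa_n$. The basic example is the algebraic closure of
$\Frac\mathbb C[[t]]$, where $t=(t_1=x,t_3,\dots)$. An \emph{extension} of $K$
is a larger field of the same kind with the same constants. For a
pseudo-differential operator $A\in K((\pa^{-1}))$, the symbols $A_\pm$,
$\Res A$ and $A^*$ have their usual meaning, $A(f)$ is the action on $f$, and
$\pa_nA$ is taken coefficientwise.

The odd KP hierarchy (see \cite{DM}) is the system
\begin{equation}\label{sato}
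\pa_nW=-(L^n)_-W=B_nW-W\pa^n,
\end{equation}
where $W=1+\sum_{j\ge1}w_j\pa^{-j}$, $L=W\pa W^{-1}$ and $B_n=(L^n)_+$.
An eigenfunction is a solution of $\pa_n\Phi=B_n(\Phi)$ for all $n$. The BKP
($\epsilon=1$) and CKP ($\epsilon=0$) hierarchies are singled out by
\begin{equation}\label{BC}
W^*\pa^\epsilon W=\pa^\epsilon .
\end{equation}
The difference of the two sides of (\ref{BC}) is skew-adjoint for $\epsilon=1$
and self-adjoint for $\epsilon=0$. Its leading term therefore has order
$\epsilon-j$ with $j$ even, and the coefficient there is $2w_j$ plus a
differential polynomial in $w_1,\dots,w_{j-1}$. So (\ref{BC}) determines
$w_2,w_4,\dots$ and leaves $w_1,w_3,\dots$ free.

Put $H=K((\la^{-1}))$, with $\pa_n$ acting on coefficients. Let
$e=e^{\xi(t,\la)}$ be a transcendental symbol with $\pa_ne=\la^ne$. The spaces
$K((\la^{-1/N}))e^{\pm1}$, $N\geq1$, are left vector spaces over
$K((\pa^{-1}))$. The BA function $\psi=\psi(\la)=W(e)$ is an eigenfunction, and
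$g(L)(\psi)=g(\la)\psi$ for $g\in C((\la^{-1}))$. The operator
$\tilde W=(W^*)^{-1}$ also solves (\ref{sato}), with $\tilde L=-L^*$,
$\tilde B_n=-B_n^*$ and BA function $\tilde\psi$. The substitution
$\la\mapsto-\la$ sends $e$ to $e^{-1}$. Writing $\int d\la$ for the coefficient
of $\la^{-1}$, we have the standard formulas \cite{Di}
\begin{align}
\int d\la\,A(e)B(e^{-1})&=\Res(AB^*),\label{res}\\
(Aa\pa^{-1}bB^*)_-&=A(a)\pa^{-1}B(b)\qquad(A,B\ \text{differential}).
\label{neg}
\end{align}

An operator is \emph{rational} if it equals $A^{-1}B$ with $A$ and $B$
differential. Rational operators form a skew field $K(\pa)$, stable under $*$
and all $\pa_n$. An \emph{intertwiner} from a solution $L$ to a solution
$\hat L$ is an operator $R$ such that
\[
\pa_nR=\hat B_nR-RB_n\quad\text{for all }n.
\]
Two solutions are \emph{Darboux equivalent} if they have a nonzero rational
intertwiner over some extension. We call $L$ \emph{constrained} if $g(L)$ is
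rational for some $g\in C((\la^{-1}))\setminus C$.

The next two lemmas hold over any differential field $\mathcal K\supset K$,
with $C$ replaced by the constants of $\mathcal K$.

\begin{lemma}\label{inter}
The intertwiners from $L$ to $\hat L$ are the operators $\hat Wc(\pa)W^{-1}$
with $c\in C((\pa^{-1}))$. In particular, their leading coefficients are
constants, and those from $L$ to itself are the series $g(L)$.
\end{lemma}
\pf For $c=\hat W^{-1}RW$ the condition reads $\pa_nc=[\pa^n,c]$. Suppose that
some coefficient of $c$ has a nonzero $x$-derivative, and let $k$ be the highest
order at which this happens. Then $[\pa^n,c]$ has order $k+n-1$, which exceeds
the order of $c$ for large $n$. This is impossible. So $[\pa^n,c]=0$, and then
$\pa_nc=0$.\epf

\begin{lemma}\label{minimal}
Let $M$ be a left vector space over $\mathcal K(\pa)$ on which the $\pa_n$ act
by the Leibniz rule. Let $m_0,\dots,m_r\in M$ satisfy
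$\pa_nm_i=(L_i^n)_+m_i$ for solutions $L_i$. If $m_1,\dots,m_r$ are independent
and $m_0=\sum_{i\geq1}R_im_i$, then $R_i$ is an intertwiner from $L_i$ to $L_0$.
\end{lemma}
\pf Apply $\pa_n-(L_0^n)_+$ to the relation and compare the coefficients of
$m_i$.\epf

Finally, let $K_\mu=K((\mu^{-1}))$, and let
$\sigma=\exp\big(2\sum_n\mu^{-n}\pa_n/n\big)$ be the shift
$t\mapsto t+2[\mu^{-1}]$. It is an automorphism of $K_\mu$ and of
$H(e)((\mu^{-1}))$, and it commutes with all $\pa_n$. Put
$v(\la)=\psi'/\psi$ and $\Theta=\sigma\psi(\la)$. The following consequence of
the differential Fay identity is derived in appendix \ref{appA}.

\begin{proposition}
Every solution of the odd {\rm KP} hierarchy satisfies
\begin{equation}\label{shift}
\Theta'-\sigma\big(v(\mu)\big)\Theta=-\psi'+v(-\mu)\psi .
\end{equation}
\end{proposition}

\rem1 For the BKP hierarchy, the formula for the BSEP $\Omega$ in
\cite[section 4]{CHH} gives
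$\Theta=-\Omega\big(\psi(\la),\psi(-\mu)\big)/\psi(-\mu)$. We work with $\Theta$
because it is defined for all odd KP solutions.

\section{Reductions and Their Linearization}

Let $J$ index the free coefficients of $W$. Thus $J=\{1,2,3,\dots\}$ for the odd
KP hierarchy, and $J=\{1,3,5,\dots\}$ for the BKP and CKP hierarchies. There is
a narrow and a wide sense in which a solution may obey an extra equation.
\begin{itemize}
\item[(R1)] The elements $w_j^{(k)}$, $j\in J$, $k\ge0$, satisfy a nonzero
polynomial equation over $C$.
\item[(R2)] There are finitely many $q_{jk}\in K$, $j\in J$, not all zero, such
that $\sum q_{jk}\,\pa_nw_j^{(k)}=0$ for all sufficiently large $n$.
\end{itemize}
Condition (R1) implies (R2). Indeed, take an equation of least degree and let
the $q_{jk}$ be its partial derivatives.
\medskip

\rem2 By the chain rule, (R2) also follows from any differentiable relation
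among finitely many $t_n$ and $w_j^{(k)}$ whose gradient in the $w_j^{(k)}$ does
not vanish on the solution. For BKP, the formula
$\psi=e\,\tau(t-2[\la^{-1}])/\tau(t)$ shows that the $w_j^{(k)}$ and the
derivatives of $\log\tau$ generate the same algebra. So (R1) says that $\tau$
obeys a homogeneous polynomial differential equation, with constant
coefficients, which fails for some other BKP $\tau$ function.
\medskip

For a bilinear form $\nu(a,b)=\sum\nu_{ij}a^{(i)}b^{(j)}$ with finitely many
coefficients $\nu_{ij}\in K$, put
\[
\langle\nu,X\rangle=\sum\nu_{ij}\Res\big(\pa^iX(-\pa)^j\big).
\]
On a ``ghost'' operator this gives
$\langle\nu,\Phi\pa^{-1}\Psi\rangle=\nu(\Phi,\Psi)$.

\begin{lemma}
Assume {\rm(R2)}. There is a form $\nu\ne0$ such that
\begin{equation}\label{conormal}
\sum q_{jk}\,\delta w_j^{(k)}=\langle\nu,X\rangle
\end{equation}
for every variation $\delta W=XW$ with $X=X_-$. Moreover,
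\begin{equation}\label{quad}
\nu\big(\psi(\la),\tilde\psi(-\la)\big)+\nu\big(\psi(-\la),\tilde\psi(\la)\big)
\in K[\la,\la^{-1}].
\end{equation}
\end{lemma}
\pf The left side of (\ref{conormal}) is a nonzero $K$-linear combination of
derivatives of the coefficients $\Res(X\pa^{j})$ of $X$. Since
$(\Res A)'=\Res[\pa,A]$, it has the required form.

Now take $X=-(L^n)_-$. By (R2) and (\ref{res}),
\[
0=\langle\nu,L^n\rangle=\int d\la\,\la^n\,\nu\big(\psi(\la),\tilde\psi(-\la)\big)
\]
for all large odd $n$. So the even part of the series
$\nu(\psi(\la),\tilde\psi(-\la))\in H$ is a Laurent polynomial.\epf

We say that $\psi$ \emph{satisfies an ODE} if $\psi,\psi',\psi'',\dots$ are
algebraically dependent over $K$. By differentiating a minimal relation, one
sees that they then generate a finitely generated field over $K$. The same
argument applies over $K(\la)$, so dependence over $K(\la)$ is an equivalent
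condition.

\begin{proposition}\label{alt}
Assume {\rm(R2)}. If $\psi$ satisfies no ODE, then there is a nonzero rational
intertwiner from $L$ to $\tilde L$.
\end{proposition}
\pf Let $\mathcal K=H(e)$. The $\pa_n$ act on the K\"ahler differentials
$\Omega^1_{\mathcal K/K(\la)}$ and commute with $d$. They therefore act on
\[
M=\mathcal K(\pa)\otimes_{\mathcal K[\pa]}\Omega^1_{\mathcal K/K(\la)} .
\]
The elements $\alpha_\pm=d\psi(\pm\la)$ and $\beta_\pm=d\tilde\psi(\pm\la)$ of
$M$ satisfy $\pa_n\alpha_\pm=B_n\alpha_\pm$ and
$\pa_n\beta_\pm=\tilde B_n\beta_\pm$. Since $\psi$ satisfies no ODE, the
differentials $d\psi^{(j)}$ are independent over $\mathcal K$. Hence
$\alpha_+\ne0$.

Let $M_\pm$ be the $\mathcal K(\pa)$-span of $\alpha_\pm$ and $\beta_\pm$. We
first show that $M_+\cap M_-=0$. The automorphisms $e\mapsto ce$,
$c\in C\setminus\{0\}$, act on $M$, and $\alpha_\pm,\beta_\pm$ have weight
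$\pm1$. Choose bases of $M_+$ and $M_-$ among these four elements. If the union
of the bases is dependent, a minimal relation $m_0=\sum R_im_i$ involves both
weights. The $R_i$ are unique, so some $R_i\ne0$ has weight $\pm2$. Its leading
coefficient is $ae^{\pm2}$ with $0\ne a\in H$. By lemmas \ref{inter} and
\ref{minimal} this coefficient is a constant, so $a'\pm2\la a=0$. Comparison of
degrees in $\la$ gives a contradiction.

Apply $d$ to (\ref{quad}) and take the component in $M_+$. This gives
\begin{equation}\label{split}
\nu\big(\alpha_+,\tilde\psi(-\la)\big)+\nu\big(\psi(-\la),\beta_+\big)=0 .
\end{equation}
The derivatives of a BA function are independent over $K$, and $\nu\ne0$. So
(\ref{split}), multiplied by $e$, reads $P_1\alpha_++P_2\beta_+=0$ with nonzero
$P_1,P_2\in H[\pa]$. By lemma \ref{minimal}, $R=-P_2^{-1}P_1\in H(\pa)$ is an
intertwiner from $L$ to $\tilde L$.

It remains to remove $\la$. The inclusion $H[\pa]\subset K(\pa)((\la^{-1}))$
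extends to $H(\pa)$ and respects the $\pa_n$. The operators $B_n$ and
$\tilde B_n$ do not contain $\la$. Hence the leading coefficient of $R$, as a
series in $\la^{-1}$, is a nonzero intertwiner in $K(\pa)$.\epf

For BKP and CKP such an intertwiner is always present. There (\ref{split})
gives more.

\begin{proposition}\label{altBC}
If a {\rm BKP} or {\rm CKP} solution satisfies {\rm(R2)} with
$J=\{1,3,\dots\}$, then $\psi$ satisfies an ODE.
\end{proposition}
\pf Suppose not. By (\ref{BC}), $\tilde\psi=\la^{-\epsilon}\psi^{(\epsilon)}$.
In terms of $\gamma(a,b)=\nu(a,b^{(\epsilon)})$, equation (\ref{split}) becomes
\[
(-1)^\epsilon\gamma\big(\alpha_+,\psi(-\la)\big)
+\gamma\big(\psi(-\la),\alpha_+\big)=0 .
\]
The $\pa^i\alpha_+$ are independent over $\mathcal K$, and the
$\psi^{(j)}(-\la)$ are independent over $K$. So the transposed form is
$\gamma^T=-(-1)^\epsilon\gamma$.

Let $\delta w_1,\delta w_3,\dots$ be differential indeterminates. Define
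$\delta w_2,\delta w_4,\dots$ by linearizing (\ref{BC}), and write
$\delta W=Y\pa^\epsilon W$. The linearized constraint is
$Y^*=-(-1)^\epsilon Y$. From $\Res A^*=-\Res A$ we get
\[
\langle\gamma^T,Y\rangle=-\langle\gamma,Y^*\rangle
=(-1)^\epsilon\langle\gamma,Y\rangle .
\]
Hence $\langle\gamma,Y\rangle=0$, and so
$\langle\nu,Y\pa^\epsilon\rangle=(-1)^\epsilon\langle\gamma,Y\rangle=0$. By
(\ref{conormal}) all $q_{jk}$ vanish, a contradiction.\epf

\section{Poles of the BSEP}

In this section $W$ is any solution of the odd KP hierarchy whose BA function
satisfies an ODE. Our aim is to prove that $L$ is constrained.

Put $p_j=\psi^{(j)}/\psi=\la^j+\cdots\in H$. Let $S$ be the $K$-span of
$p_0=1,p_1,p_2,\dots$, and let $E$ be the field generated by $S$. The space $S$
is infinite-dimensional. It is stable under $\nabla_n=\pa_n+\pa_n\psi/\psi$, and
$\nabla_1p_j=p_{j+1}$. The field $E$ is stable under all $\pa_n$ and is finitely
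generated over $K$, say of transcendence degree $d$. The ring
\[
\mathcal R=E\otimes_KK_\mu\subset E((\mu^{-1}))
\]
is a localization of the coordinate ring of a smooth variety over $K_\mu$. So
it is a normal Noetherian domain.

Since $\sigma e=e\,(\mu+\la)/(\mu-\la)$, we have
\begin{equation}\label{theta}
\theta:=\Theta/\psi=\sum_{k\ge0}s_k\mu^{-k},\qquad
s_0=1,\quad s_k=2\la^k+\cdots\in S\quad(k\ge1).
\end{equation}
Thus the $s_k$ form a basis of $S$. Repeated use of (\ref{shift}) gives
\begin{equation}\label{jets}
\Theta^{(j)}/\psi=\sigma\big(p_j(\mu)\big)\theta+l_j,\qquad
l_0=0,\quad l_j\in-p_j+\sum_{i<j}K_\mu p_i\quad(j\ge1).
\end{equation}
As $\pa_n\Theta=\sigma(B_n)(\Theta)$, it follows that
\begin{equation}\label{flow}
\nabla_n\theta-a_n\theta\in K_\mu S,\qquad a_n\in K_\mu,\quad
a_1=\sigma\big(v(\mu)\big)=\mu+\cdots .
\end{equation}

\begin{proposition}\label{rat}
There is a nonzero $l\in K_\mu S$ with $l\theta\in\mathcal R$. On the other
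hand, $\theta\notin\mathcal R$.
\end{proposition}
\pf Let $G(y_0,\dots,y_N)$ be a nonzero homogeneous polynomial over $K$, of
least degree $m$, that vanishes at $(p_0,\dots,p_N)$. Then $m\ge2$, and the
gradient of $G$ at this point is nonzero. By Euler's identity and $p_0=1$, some
component of the gradient with $j\ge1$ is nonzero.

Apply $\sigma$ to $G(\psi,\dots,\psi^{(N)})=0$ and insert (\ref{jets}). The
result is a polynomial equation for $\theta$ over $\mathcal R$. The coefficient
of $\theta^m$ is $\sigma\big(G(p(\mu))\big)=0$. The coefficient of
$\theta^{m-1}$ is
\[
l=\sum_{j\ge1}\sigma\Big(\frac{\pa G}{\pa y_j}\big(p(\mu)\big)\Big)l_j ,
\]
which is nonzero because $l_1,l_2,\dots$ are independent over $K_\mu$. Hence
$l\theta$ is integral over $\mathcal R$.

In particular $\theta$ is algebraic over $\Frac\mathcal R$. Let
$\theta_0\in\Frac\mathcal R$ be the average of its conjugates. The trace
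commutes with derivations, so $\theta_0$ satisfies the same first order equation
(\ref{flow}) as $\theta$. The difference
$\eta=\theta-\theta_0\in E((\mu^{-1}))$ then obeys $\eta'=(a_1-v(\la))\eta$.
Comparison of degrees in $\mu$ gives $\eta=0$. Since $\mathcal R$ is normal,
$l\theta\in\mathcal R$.

Finally, the coefficients of an element of $\mathcal R$ span a
finite-dimensional $K$-space. So (\ref{theta}) shows that
$\theta\notin\mathcal R$.\epf

Thus $\theta$ has a pole, and this pole lies in the hyperplane section $l=0$.
The next proof recovers the pole from finitely many jets at one point. This idea
is borrowed from the jet space method of Pillay and Ziegler \cite{PZ}.

\begin{proposition}\label{curve}
The algebraic closure $\bar E$ has a subfield $\bar F\supset K$, stable under
all $\pa_n$ and of transcendence degree one over $K$, over which $S$ spans a
finite-dimensional space.
\end{proposition}
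\pf By proposition \ref{rat} and normality, $\theta$ has a pole at some height
one prime $\mathfrak p$ of $\mathcal R$, and $l\in\mathfrak p$. By (\ref{flow}),
the pole of $\pa_n\theta$ at $\mathfrak p$ has no higher order than that of
$\theta$. This forces $\pa_n\mathfrak p\subset\mathfrak p$. So the $\pa_n$ act
on the algebraic closure $U$ of $\Frac(\mathcal R/\mathfrak p)$. The field $U$
contains algebraic closures $\bar E$ and $\bar K_\mu$, both stable under the
$\pa_n$. We put
\[
\bar F=\bar E\cap\bar K_\mu .
\]
In $U$ we have $\nabla_1^il=0$ for all $i\geq0$. Hence $S$ spans in $U$ a space
of finite dimension $r$ over $\bar K_\mu$.

Let $Z$ be a smooth affine variety over $K$ with function field $E$, and let
$y\in Z(U)$ be the point given by $E\subset U$. The closure $\Delta$ of $y$ over
$\bar K_\mu$ is an irreducible hypersurface in $Z$. Regard the elements of $S$
as rational functions on $Z$. They are regular at $y$, and their restrictions to
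$\Delta$ span a space of dimension $r$. The point $y$ is generic on $\Delta$,
and the characteristic is zero. By the generalized Wronskian criterion, no
nonzero member of this space, with coefficients in $U$, vanishes to order
$\ge r$ at $y$.

Vanishing on $Z$ to order $\geq r$ at $y$ imposes finitely many linear
conditions over $E=K(y)$. Since $\dim_KS=\infty$, some nonzero
$s\in E\otimes_KS$ satisfies them. By the previous paragraph, $s$ vanishes
identically on $\Delta$. But $s$ is a nonzero rational function on $Z$ defined
over $E$. So $\Delta$ is a component of its zero divisor, and is defined over
$\bar E$. The smallest field of definition of $\Delta$ therefore lies in
$\bar F$.

Now $y$ is generic on $\Delta$ over $\bar F$. So $\bar F(y)\subset\bar E$ has
transcendence degree $d-1$ over $\bar F$ and $d$ over $K$. Hence $\bar F$ has
transcendence degree one over $K$. The restrictions of $S$ to $\Delta$ are
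defined over $\bar F$, so they span a space of dimension $r$ over $\bar F$ as
well.\epf

Since $\nabla_1p_j=p_{j+1}$, the elements $p_0,\dots,p_{r-1}$ form a basis of
$\bar FS$. Let $F\subset\bar F$ be generated over $K$ by the coordinates of the
elements of $S$ in this basis. It is stable under $\pa_n$, because $S$ is stable
under $\nabla_n$. If $f_0,\dots,f_{r-1}$ are the coordinates of $p_r$, then $F$
is generated by the $f_j$ and their $x$-derivatives. As $f_j$ and $f_j'$ are
algebraically dependent over $K$, the field $F$ is finitely generated. Also
$F\ne K$, because $\dim_KS=\infty$. So $F$ is the function field of a smooth
projective curve $\mathcal X$ over $K$. Proposition \ref{rat} implies (see
appendix \ref{appB})
\begin{equation}\label{Gamma}
\theta=\sum_{j<r}\Gamma_jp_j,\qquad
\Gamma_j\in F[[\mu^{-1}]]\cap\Frac(F\otimes_KK_\mu).
\end{equation}

We next show that the flows have no movable branch points on $\mathcal X$, in
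the algebraic sense of Fuchs' criterion \cite{Ma}.

\begin{lemma}\label{regular}
Each $\pa_n$ preserves the local ring of every point of $\mathcal X$.
\end{lemma}
\pf Let $\pi$ be a local parameter at the point, so that $F\subset K((\pi))$.
The derivation $\pa_n$ extends to $K((\pi))$ as the sum of the coefficientwise
derivation and $(\pa_n\pi)\,d/d\pi$. So it suffices to show
$\ord\pa_n\pi\ge0$. Suppose that $\ord\pa_n\pi=-q<0$. Then
\begin{equation}\label{drop}
\ord\pa_na=\ord a-q-1\qquad\text{for all }a\ne0\text{ with }\ord a\ne0 .
\end{equation}
We distinguish two cases.

First, suppose that the coordinates of the elements of $S$ have poles of bounded
order at the point. Let $\mathcal B$ be the $K$-span of the determinants formed
by the coordinates of $r$ elements of $S$. Let $\mathcal B^m$ be the span of the
products of $m$ elements of $\mathcal B$. The space $\mathcal B$ contains $1$
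and every coordinate, so $\pi$ is a quotient of two elements of $\mathcal B^m$
for some $m$. By the Leibniz rule, $\mathcal B^m$ is stable under $\pa_n+mb$,
where $b\in F$ is the trace of the matrix of $\nabla_n$ in the basis
$p_0,\dots,p_{r-1}$.

Divide $\mathcal B^m$ by one of its elements of least order. We obtain a space
$V$ of functions regular at the point, which contains $1$ and is stable under
$\pa_n+c$ for some $c\in F$. Here $c=(\pa_n+c)(1)\in V$ is regular. By
(\ref{drop}), $\pa_n+c$ lowers every positive order by exactly $q+1$. Since
negative orders do not occur in $V$, all orders in $V$ are multiples of $q+1$.
This contradicts $\ord\pi=1$.

Secondly, suppose that the poles are unbounded. Consider the factorial ring
\[
\mathcal O=K[[\pi,\mu^{-1}]][\pi^{-1},\mu]\subset K((\pi))((\mu^{-1})).
\]
It contains $F\otimes_KK_\mu$ and is stable under $\pa_n$. The coefficients of
the $\Gamma_j$ are the coordinates of the basis $s_k$ of $S$. So the $\Gamma_j$
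do not all lie in $\mathcal O$, although they lie in $\Frac\mathcal O$ by
(\ref{Gamma}). Let $h$ be a prime of $\mathcal O$ at which one of them has a
pole. By Weierstrass preparation we may take
\[
h=\mu^{-m}+h_{m-1}\mu^{-m+1}+\dots+h_0,\qquad h_i\in\pi K[[\pi]],\quad h_0\ne0 .
\]
By (\ref{flow}), $\pa_n\Gamma_j\in\mathcal O+\sum_i\mathcal O\Gamma_i$. Applying
this to a $\Gamma_j$ with a pole of the highest order at $h$, we see that $h$
divides $\pa_nh$. By Weierstrass division,
$\mathcal O/(h)=K((\pi))[\mu^{-1}]/(h)$. Since $\pa_nh$ has degree less than $m$
in $\mu^{-1}$, it is zero. So $\pa_nh_0=0$, which contradicts (\ref{drop}).\epf

\begin{proposition}\label{ode}
For a solution of the odd {\rm KP} hierarchy, $\psi$ satisfies an ODE if and
only if $L$ is constrained.
\end{proposition}
\pf Suppose that $\psi$ satisfies an ODE. Extend the inclusion $E\subset H$ to
an embedding of the finite extension $EF$ in some $K((\la^{-1/N}))$. It respects
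the $\pa_n$, because derivations extend uniquely to algebraic extensions. The
degree in $\la$ defines a point $\infty\in\mathcal X$. By lemma \ref{regular},
the ring of functions regular outside $\infty$ is stable under all $\pa_n$.

In this ring choose $f\notin K$ with a pole of least order. Normalize it so that
its expansion in $\la$ has leading coefficient $1$ and no $\la^0$ term. Then
$\pa_nf$ has a pole of smaller order, so it lies in $K$. It has no $\la^0$ term,
so it is zero. Thus $f\in C((\la^{-1/N}))\setminus C$, and every $f^j\psi$ is an
eigenfunction.

The space $FS$ has finite dimension over $K(f)$, so the $p_j$ are dependent over
$K[f]$. This means that $\psi,f\psi,f^2\psi,\dots$ are dependent over $K(\pa)$.
Take the least $m$ for which
\[
f^m\psi=\sum_{j<m}R_j(f^j\psi),\qquad R_j\in K(\pa).
\]
By lemmas \ref{inter} and \ref{minimal}, $R_j=g_j(L)$ with
$g_j\in C((\la^{-1}))$. Hence $f^m=\sum_{j<m}g_jf^j$. Since $f$ is
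transcendental over $C$, some $g_j$ is not in $C$. So $L$ is constrained.

Conversely, let $g(L)=A^{-1}B$ with $g\notin C$. After subtracting a constant
from $g$, the operators $A$ and $B$ have different orders. From
$B(\psi)=g(\la)A(\psi)$ we obtain the nontrivial ODE
$A(\psi)B(\psi)'-A(\psi)'B(\psi)=0$.\epf

\section{``Ghost'' Constraints}

We now turn rational intertwiners into sums of squared eigenfunctions. For the
KP hierarchy this passage is well known \cite{Kr,HL}. We need a version that
keeps track of the adjoint.

Recall first the Darboux transformation. Let $T$ be a monic differential
operator of order $m$ such that
\begin{equation}\label{darboux}
\pa_nT+TB_n=\hat B_nT
\end{equation}
for some differential operators $\hat B_n$. Then $\hat W=TW\pa^{-m}$ satisfies
$\pa_n\hat W=\hat B_n\hat W-\hat W\pa^n$, which forces
$\hat B_n=(\hat L^n)_+$. So $T$ is an intertwiner from $L$ to a new solution.
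Condition (\ref{darboux}) holds if $T$ kills $m$ eigenfunctions with nonzero
Wronskian.

\begin{lemma}\label{squared}
Let $Y$ be a rational intertwiner from $\tilde L$ to $L$ with $Y^*=\pm Y$. Let
$A$ be the monic differential operator of least order $m$ for which $AY$ is
differential. Then $A$ satisfies {\rm(\ref{darboux})}. Over an extension of $K$,
\begin{equation}\label{Yminus}
Y_-=\sum_{i,j=1}^mc_{ij}\Phi_i\pa^{-1}\Phi_j,\qquad c_{ji}=\mp c_{ij}\in C,
\end{equation}
where $\Phi_1,\dots,\Phi_m$ are eigenfunctions with nonzero Wronskian.
\end{lemma}
\pf We have $\pa_nY=B_nY+YB_n^*$. So
$(\pa_nA+AB_n)Y=\pa_n(AY)-AYB_n^*$ is differential, and the minimality of $A$
gives (\ref{darboux}). Hence the linear system $A(\Phi)=0$,
$\pa_n\Phi=B_n(\Phi)$ is compatible. It has solutions $\Phi_1,\dots,\Phi_m$ with
nonzero Wronskian in a Picard--Vessiot extension. (The construction of this
extension in \cite{PS}, by a maximal differential ideal, applies to any family
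of commuting derivations.)

Define $\Psi_i$ by $\sum_i\Phi_i^{(k)}\Psi_i=\Res(\pa^kY)$ for $0\le k<m$. Then
$Y_--\sum\Phi_i\pa^{-1}\Psi_i$ has order less than $-m$, and it becomes
differential when multiplied by $A$ on the left. So it is zero. By (\ref{neg}),
the negative part of the equation for $\pa_nY$ now reads
\[
\sum_i\Phi_i\pa^{-1}\big(\pa_n\Psi_i-B_n(\Psi_i)\big)=0 .
\]
Since the Wronskian is nonzero, the $\Psi_i$ are eigenfunctions.

From $Y^*=\pm Y$ we get $Y_-=\mp\sum\Psi_i\pa^{-1}\Phi_i$. Then $(AY)_-=0$ gives
$A(\Psi_i)=0$. So $\Psi_i=\sum_jc_{ij}\Phi_j$ with $c_{ij}'=0$. The eigenfunction
equations give $\sum_j(\pa_nc_{ij})\Phi_j=0$, and hence $c_{ij}\in C$.
Comparison of the two expressions for $Y_-$ gives $c_{ji}=\mp c_{ij}$.\epf

\rem3 The first two paragraphs of this proof also apply to a rational $g(L)$,
with $B_n^*$ replaced by $-B_n$. They give
$g(L)_-=\sum\Phi_i\pa^{-1}\Psi_i$ with $\pa_n\Psi_i=-B_n^*(\Psi_i)$. So every
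constrained solution obeys a ``ghost'' constraint of KP type.

\begin{proposition}\label{normal}
If there is a nonzero rational intertwiner from $L$ to $\tilde L$, then $L$ is
Darboux equivalent to a {\rm BKP} or {\rm CKP} solution.
\end{proposition}
\pf By lemma \ref{inter}, the inverse intertwiner is $Y=Wc(\pa)W^*$. Then
$Y^*=Wc(-\pa)W^*$ is a rational intertwiner too. Replacing $Y$ by $Y+Y^*$ or
$Y-Y^*$, we may assume $Y^*=\pm Y\neq0$. If $T$ is an intertwiner from $L$ to
$\hat L$, then $TYT^*$ plays the role of $Y$ for $\hat L$.

Apply lemma \ref{squared} to $Y^{-1}$, with $L$ and $\tilde L$ interchanged. It
gives a Darboux transformation $A$ of $\tilde L$ such that $AY^{-1}$ is
differential. The transformation $(A^*)^{-1}$ of $L$ replaces $Y^{-1}$ by
$AY^{-1}A^*$. So we may assume that $Y^{-1}$ is a differential operator, say of
order $m$. Then (\ref{Yminus}) holds with this $m$.

Put $k=\lfloor m/2\rfloor$. A symmetric or skew form on $C^m$ has an isotropic
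subspace of dimension $k$. For odd $m$, this subspace is orthogonal to some
vector outside it. So we can choose the basis $\Phi_i$ in such a way that
$c_{ij}=0$ for all $i,j>k$, except perhaps $c_{mm}$ when $m$ is odd.

Let $T$ be the monic operator of order $k$ that kills $\Phi_1,\dots,\Phi_k$.
Then $\hat Y=TYT^*$ has order $-\epsilon$, where $\epsilon=m-2k$. By lemma
\ref{inter} its leading coefficient is a constant. By (\ref{neg}),
\[
\hat Y_-=0\quad(m\text{ even}),\qquad
\hat Y_-=c_{mm}T(\Phi_m)\pa^{-1}T(\Phi_m)\quad(m\text{ odd}).
\]
In both cases $\hat Y$ is a constant multiple of $\pa^{-\epsilon}$. Thus
$\pa^{-\epsilon}=\hat Wb(\pa)\pa^{-\epsilon}\hat W^*$ for a series
$b=1+\cdots$ with constant coefficients. Taking adjoints shows that $b$ is even.
So $\hat Wb(\pa)^{1/2}$ satisfies (\ref{BC}).\epf

The converse directions follow from a count of fields.

\begin{lemma}\label{count}
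Let $g\notin C$. Suppose that the coefficients of $g(L)$ lie in a field
generated over $C$ by finitely many elements and their $x$-derivatives. Then
{\rm(R1)} holds for both choices of $J$.
\end{lemma}
\pf We recover $L$ from $g(L)$ by subtracting a constant, inverting if
necessary, extracting a root, and substituting into a series with constant
coefficients. These operations do not leave the given field. The equation
$LW=W\pa$ expresses $w_j'$ as a differential polynomial in the coefficients of
$L$ and in $w_1,\dots,w_{j-1}$. So the $w_j$ generate a field of finite
differential transcendence degree over $C$ with respect to $\pa_1$, and no
infinite family of them is differentially independent.\epf

We can now prove the two main results.

\begin{theorem}\label{thmKP}
For a solution of the odd {\rm KP} hierarchy, with $J=\{1,2,3,\dots\}$, the
following are equivalent:
\begin{itemize}
\item[(i)] {\rm(R1)} holds;
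\item[(ii)] {\rm(R2)} holds;
\item[(iii)] $L$ is constrained, or $L$ is Darboux equivalent to a {\rm BKP} or
{\rm CKP} solution.
\end{itemize}
\end{theorem}
\pf We saw that (i) implies (ii). Assume (ii). If $\psi$ satisfies an ODE, then
$L$ is constrained by proposition \ref{ode}. If it does not, propositions
\ref{alt} and \ref{normal} give the second alternative in (iii).

Assume (iii). For constrained $L$, lemma \ref{count} gives (i). Otherwise let
$T$ be a nonzero rational intertwiner from $L$ to a solution of (\ref{BC}). Then
$T^{-1}\pa^{-\epsilon}(T^*)^{-1}$ is rational, and by lemma \ref{inter} it
equals $Wc(\pa)W^*$ for some $c=c_0\pa^k+\cdots$ with $c_0\ne0$. For even
$j\geq 2$, its coefficient at $\pa^{k-j}$ is $2c_0w_j$ plus a differential
polynomial in $w_1,\dots,w_{j-1}$. If (i) failed, these infinitely many
coefficients would be differentially independent over $C$. This is impossible,
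since the coefficients of a rational operator lie in a finitely generated
differential field.\epf

\begin{theorem}\label{thmBKP}
For a solution of the {\rm BKP} hierarchy, with $J=\{1,3,5,\dots\}$, the
following are equivalent:
\begin{itemize}
\item[(i)] {\rm(R1)} holds;
\item[(ii)] {\rm(R2)} holds;
\item[(iii)] $\psi$ satisfies an ODE;
\item[(iv)] $L$ is constrained;
\item[(v)] there are an odd series $\rho(\la)=\la+\rho_1\la^{-1}+\cdots$ over
$C$, an integer $k\ge1$, and finitely many eigenfunctions in an extension of
$K$, such that
\begin{equation}\label{ghost}
\big(\rho(L)^k\big)_-=
\begin{cases}
\sum_a\big(\Phi_{2a}\pa^{-1}\Phi_{1a,x}-\Phi_{1a}\pa^{-1}\Phi_{2a,x}\big),
& k\text{ odd},\\[3pt]
\sum_a\Phi_a\pa^{-1}\Phi_{a,x}, & k\text{ even}.
\end{cases}
\end{equation}
\end{itemize}
Conditions {\rm(i)--(iv)} are equivalent for {\rm CKP} solutions as well.
\end{theorem}
\pf For both hierarchies, (i) implies (ii), (ii) implies (iii) by proposition
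\ref{altBC}, and (iii) implies (iv) by proposition \ref{ode}. Each of (iv) and
(v) implies (i) by lemma \ref{count}. It remains to deduce (v) from (iv) for
BKP.

Let $g(L)$ be rational with $g\notin C$. By (\ref{BC}),
\[
Y=g(L)\pa^{-1}=Wg(\pa)\pa^{-1}W^*,\qquad Y^*=-g(-L)\pa^{-1}.
\]
So $g(-L)$ is rational too, and we may assume that $g$ is odd or even. By
subtracting a constant, inverting and rescaling as needed, we reach
$g=\la^k(1+O(\la^{-2}))$ with $k\ge1$. Then $g=\rho^k$ with $\rho$ odd.

Now $Y$ is a rational intertwiner from $\tilde L$ to $L$ with
$Y^*=(-1)^{k+1}Y$. The matrix $(c_{ij})$ in (\ref{Yminus}) is therefore skew for
odd $k$ and symmetric for even $k$. Bringing it to normal form gives
\begin{equation}\label{Ynormal}
Y_-=
\begin{cases}
\sum_a\big(\Phi_{1a}\pa^{-1}\Phi_{2a}-\Phi_{2a}\pa^{-1}\Phi_{1a}\big),
& k\text{ odd},\\[3pt]
-\sum_a\Phi_a\pa^{-1}\Phi_a, & k\text{ even}.
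\end{cases}
\end{equation}
Since $g(L)_-=(Y_-\pa)_-$ and $(\Phi\pa^{-1}\Psi\pa)_-=-\Phi\pa^{-1}\Psi_x$, we
obtain (\ref{ghost}).\epf

\rem4 The operator $(\rho(L)^n)_+$ is a constant combination of
$B_1,B_3,\dots,B_n$. So $\rho(L)$ is again a BKP Lax operator after a triangular
change of the flows, and (\ref{ghost}) is exactly (\ref{cbkp}) or (\ref{even})
for it. For odd $k$ it sets a BKP flow equal to minus a ``ghost'' flow of
\cite{CHH}. For even $k$ it is a ``ghost'' constraint in the KP sense of
remark 3, since even powers do not generate BKP flows. The two series overlap,
because the square of a rational operator is rational.
\medskip

\rem5 The theorems place every reduction inside one of the listed families. They
do not bound $k$ or the number of eigenfunctions in terms of the given equation,
and they do not list the subsystems of a fixed constrained hierarchy.

\section{Applications}

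Our first application concerns the bilinear identity. In \cite{LW,CHH} it is
derived from the constraint (\ref{cbkp}). By theorem \ref{thmBKP}, any extra
equation is enough.

\begin{proposition}
Let a {\rm BKP} solution satisfy {\rm(R2)}. Then, in the notation of
{\rm(\ref{ghost})},
\begin{multline}\label{bilinear}
\int d\la\,\la^{-1}\rho(\la)^k\,\psi(t,\la)\psi(t',-\la)\\
=\begin{cases}
\sum_a\big(\Phi_{1a}(t)\Phi_{2a}(t')-\Phi_{2a}(t)\Phi_{1a}(t')\big),
& k\text{ odd},\\[3pt]
-\sum_a\Phi_a(t)\Phi_a(t'), & k\text{ even},
\end{cases}
\end{multline}
where both sides are read as Taylor series in $t'-t$.
\end{proposition}
\pf By (\ref{BC}), $\la^{-1}\psi(-\la)=-(\pa^{-1}\tilde W)(e^{-1})$. With
$Y=\rho(L)^k\pa^{-1}$, formula (\ref{res}) gives
\[
\int d\la\,\la^{-1}\rho(\la)^k\,\psi(\la)\psi^{(j)}(-\la)
=\Res\big(Y(-\pa)^j\big),\qquad j\ge0 .
\]
Insert (\ref{Ynormal}) and use
$\Res\big(\Phi\pa^{-1}\Psi(-\pa)^j\big)=\Phi\Psi^{(j)}$. This shows that the two
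sides of (\ref{bilinear}) have the same $x'$-derivatives at $t'=t$. Every other
derivative in $t'$ acts on all eigenfunctions by one and the same differential
operator in $x'$. So all Taylor coefficients agree.\epf

For $\rho=\la$ and odd $k$, (\ref{bilinear}) is the identity of \cite{LW,CHH}.

The second application passes from single solutions to reduced systems. The
equations (\ref{sato}) define commuting derivations of the polynomial ring
$\mathcal A=\mathbb C[w_j^{(k)}:j\in J,\,k\ge0]$. An irreducible reduced system
is a nonzero prime ideal $I\subset\mathcal A$ stable under all of them. Its
generic solution is the operator $W$ over the algebraic closure $K$ of
$\Frac(\mathcal A/I)$.

\begin{corollary}
The generic solution of an irreducible reduced system of the {\rm BKP} or
{\rm CKP} hierarchy is constrained. In particular, all coefficients of $L$ are
expressed by constants and by finitely many fields and their $x$-derivatives.
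For the odd {\rm KP} hierarchy the same holds, unless the generic solution is
Darboux equivalent to a {\rm BKP} or {\rm CKP} solution.
\end{corollary}
\pf A nonzero element of $I$ gives (R1). Apply theorems \ref{thmKP} and
\ref{thmBKP}, and recover $L$ from $g(L)$ as in lemma \ref{count}.\epf

In this sense BKP and CKP are, up to Darboux transformations, the only
$(2+1)$-dimensional reductions of the odd KP flows, and every further reduction
of either is at most $(1+1)$-dimensional.

\appendix
\section{Proof of (\ref{shift})}\label{appA}

First let $W$ be a formal power series solution of the full KP hierarchy, with
tau function $\tau$. Write
$\{\mu^{-1}\}=(\mu^{-1},\mu^{-2}/2,\mu^{-3}/3,\dots)$ for the shift in all the
times. Put $\tau_\la=\tau(t-\{\la^{-1}\})$ and
$\tau_{\la\mu}=\tau(t-\{\la^{-1}\}-\{\mu^{-1}\})$. After a shift of $t$, the
differential Fay identity \cite[(3.12)]{ANP} reads
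\[
\tau_\la'\tau_\mu-\tau_\la\tau_\mu'
=(\la-\mu)(\tau\tau_{\la\mu}-\tau_\la\tau_\mu).
\]
Since $\psi=e^{\xi}\tau_\la/\tau$, this means
$v(\la)-v(\mu)=(\la-\mu)\tau\tau_{\la\mu}/(\tau_\la\tau_\mu)$. Multiplying by
$\psi$, we get
\[
\psi_x(t,\la)-v(t,\mu)\psi(t,\la)=-\mu\,\psi(t-\{\mu^{-1}\},\la).
\]
Let $\hat t=t+\{\mu^{-1}\}-\{-\mu^{-1}\}$. This shift moves only the odd times,
and it is the shift $\sigma$. Write the last identity at $(\hat t,\mu)$ and at
$(t,-\mu)$, and add. The right hand sides cancel, and we obtain (\ref{shift}).

After division by $e$, each coefficient of (\ref{shift}) in $\mu$ and $\la$ is a
differential polynomial identity in the $w_j$. It has rational coefficients and
is computed from the odd flows alone. The initial values $w_j(x,0)$ of a formal
KP solution are arbitrary \cite{Mu2}. So these identities hold identically, and
(\ref{shift}) is valid over any $K$.

\section{Proof of (\ref{Gamma})}\label{appB}

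Expanding each $s_k$ in the basis $p_0,\dots,p_{r-1}$ gives
$\theta=\sum_j\Gamma_jp_j$ with $\Gamma_j\in F[[\mu^{-1}]]$. By proposition
\ref{rat},
\[
\sum_{j<r}\Gamma_j\,lp_j=u\in\mathcal R .
\]
Fix a basis $\{\omega_i\}$ of $\bar E$ over $F$. We can write
$lp_j=\sum_i\omega_il_{ij}$ and $u=\sum_i\omega_iu_i$ as finite sums, with
$l_{ij},u_i\in F\otimes_KK_\mu$. Elements of $\bar E$ that are independent over
$F$ remain independent over $F((\mu^{-1}))$, as one sees by comparing powers of
$\mu$. Hence
\[
\sum_{j<r}l_{ij}\Gamma_j=u_i\quad\text{for all }i .
\]
The associated homogeneous system has only the zero solution over
$F((\mu^{-1}))$, because $l\ne0$ and $p_0,\dots,p_{r-1}$ are independent. By
Cramer's rule, $\Gamma_j\in\Frac(F\otimes_KK_\mu)$.

\begin{thebibliography}{99}

\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva, Method of squared
eigenfunction potentials in integrable hierarchies of KP type, Comm. Math. Phys.
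193 (1998), 493--525; arXiv:solv-int/9701017.

\bibitem{CCW} D. Chen, J. Cheng and S. Wang, The tau functions of the
constrained CKP hierarchy, arXiv:2605.17794.

\bibitem{CHH} J. Cheng, J. He and S. Hu, The ``ghost'' symmetry of the BKP
hierarchy, J. Math. Phys. 51 (2010), 053514; arXiv:1003.5987.

\bibitem{DJKM4} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Transformation
groups for soliton equations IV. A new hierarchy of soliton equations of
KP-type, Physica D 4 (1982), 343--365.

\bibitem{DJKM6} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, KP hierarchies of
orthogonal and symplectic type. Transformation groups for soliton equations VI,
J. Phys. Soc. Japan 50 (1981), 3813--3818.

\bibitem{Di} L. A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd ed.,
World Scientific, 2003.

\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, BKP and CKP revisited: the odd
KP system, arXiv:0810.0757.

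\bibitem{HL} G. F. Helminck and J. W. van de Leur, An analytic description of
the vector constrained KP hierarchy, Comm. Math. Phys. 193 (1998), 627--641.

\bibitem{KL} V. Kac and J. van de Leur, Multicomponent KP type hierarchies and
their reductions, associated to conjugacy classes of Weyl groups of classical
Lie algebras, arXiv:2304.05737.

\bibitem{Kr} I. M. Krichever, General rational reductions of the KP hierarchy
and their symmetries, Funct. Anal. Appl. 29 (1995), 75--80.

\bibitem{Lo} I. Loris, Dimensional reductions of BKP and CKP hierarchies,
J. Phys. A 34 (2001), 3447--3459.

\bibitem{LW} I. Loris and R. Willox, Symmetry reductions of the BKP hierarchy,
J. Math. Phys. 40 (1999), 1420--1431.

\bibitem{Ma} M. Matsuda, First Order Algebraic Differential Equations, Lecture
Notes in Math. 804, Springer, 1980.

\bibitem{Mu} M. Mulase, Cohomological structure in soliton equations and
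Jacobian varieties, J. Differential Geom. 19 (1984), 403--430.

\bibitem{Mu2} M. Mulase, Complete integrability of the Kadomtsev--Petviashvili
equation, Adv. Math. 54 (1984), 57--66.

\bibitem{Oe} W. Oevel, Darboux theorems and Wronskian formulas for integrable
systems I. Constrained KP flows, Physica A 195 (1993), 533--576.

\bibitem{PZ} A. Pillay and M. Ziegler, Jet spaces of varieties over differential
and difference fields, Selecta Math. 9 (2003), 579--599.

\bibitem{PS} M. van der Put and M. F. Singer, Galois Theory of Linear
Differential Equations, Springer, 2003.

\bibitem{ST} H.-F. Shen and M.-H. Tu, On the constrained B-type
Kadomtsev--Petviashvili hierarchy: Hirota bilinear equations and Virasoro
symmetry, J. Math. Phys. 52 (2011), 032704.

\bibitem{Sh} T. Shiota, Prym varieties and soliton equations, in:
Infinite-Dimensional Lie Algebras and Groups, World Scientific, 1989, 407--448.

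\bibitem{THCC} K. Tian, J. He, J. Cheng and Y. Cheng, Additional symmetries of
constrained CKP and BKP hierarchies, arXiv:1007.2701.

\bibitem{ZZC} D. Zuo, L. Zhang and Q. Chen, On the sub-KP hierarchy and its
constraints, revisited, Rev. Math. Phys. 26 (2014), 1450019.

\end{thebibliography}
\end{document}
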